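\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{fact}{Fact}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Defant's Bounds for Anti-power Prefixes]{A Short Proof of Defant's Bounds for Anti-power Prefixes of the Thue-Morse Word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-anti-power is a concatenation of $k$ pairwise distinct words of equal length. Let $\gamma(k)$ be the least odd $m$ for which the first $km$ letters of the Thue-Morse word form a $k$-anti-power, and let $\Gamma(k)$ be the greatest odd $m$ for which they do not. A theorem of Defant, whose proof was completed by Narayanan, states that $1/2\leq\liminf\gamma(k)/k\leq 9/10$, $1\leq\limsup\gamma(k)/k\leq 3/2$, $\liminf\Gamma(k)/k=3/2$, and $\limsup\Gamma(k)/k=3$. We give a short proof of the whole theorem, starting from the description of the Thue-Morse word by binary digit sums.
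\end{abstract}

\maketitle

\section{Introduction}
A $k$-power consists of $k$ consecutive copies of one word. The classical example in the study of powers is the following infinite word, which Thue \cite{Thue} showed to contain no $3$-power.

\begin{definition}
For $x\geq 0$, let $t_x\in\mathbb Z/2\mathbb Z$ be the parity of the number of $1$'s in the binary expansion of $x$. The \emph{Thue-Morse word} is
\[{\bf t}=t_0t_1t_2\cdots=0110100110010110\cdots.\]
\end{definition}

Fici, Restivo, Silva, and Zamboni \cite{Fici} proposed the opposite notion: a \emph{$k$-anti-power} is a concatenation of $k$ pairwise distinct words of equal length. Their work raised the question of which prefixes of ${\bf t}$ are $k$-anti-powers. The answer is the same for the lengths $km$ and $2km$, so one restricts attention to odd $m$. We use the notation of Defant \cite{Defant}.

\begin{definition}
An odd positive integer $m$ belongs to $\mathcal F(k)$ if $t_0t_1\cdots t_{km-1}$ is a $k$-anti-power. We write $\gamma(k)$ for the least element of $\mathcal F(k)$ and $\Gamma(k)$ for the greatest odd positive integer outside $\mathcal F(k)$. For odd $m$, we write $\mathfrak K(m)$ for the least $k$ with $m\notin\mathcal F(k)$.
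\end{definition}

\begin{remark}
We have $m\in\mathcal F(k)$ exactly when $k<\mathfrak K(m)$, so $\gamma$ and $\Gamma$ are nondecreasing. Inspection gives $\mathfrak K(1)=\mathfrak K(3)=3$, and Proposition \ref{PropDivide} will show that $\mathcal F(k)$ contains all large odd integers. Thus $\gamma(k)$ exists for all $k$, and $\Gamma(k)$ exists for $k\geq 3$.
\end{remark}

Our purpose is to give a simpler proof of the main result of \cite{Defant}, which consists of four statements:
\begin{itemize}
\item $\displaystyle \frac12\leq\liminf_{k\to\infty}\frac{\gamma(k)}{k}\leq\frac{9}{10}$
\item $\displaystyle 1\leq\limsup_{k\to\infty}\frac{\gamma(k)}{k}\leq\frac32$
\item $\displaystyle \liminf_{k\to\infty}\frac{\Gamma(k)}{k}=\frac32$
\item $\displaystyle \limsup_{k\to\infty}\frac{\Gamma(k)}{k}=3$.
\end{itemize}

The lower bounds for $\gamma$ are the hard part, since they require a repetition for every odd $m$. In \cite{Defant} they rest on six lemmas, involving a case analysis of binary expansions and a computer check. Two of those lemmas have gaps, which are described by Gaetz \cite{Gaetz}. Narayanan \cite{Narayanan} repaired the argument and, by a longer analysis modulo $32$, improved the lower bounds $1/2$ and $1$ to $3/4$ and $3/2$. We do not reprove these improvements. Gaetz extended Defant's method to factors starting at any fixed position, and linear upper bounds for other uniform morphic words appear in \cite{Berger,Garg,Postic}.

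Here the six lemmas and their repair are replaced by Proposition \ref{PropRepeat}. Its proof has two cases, and the case that caused the difficulty is reduced to a single equality between two letters of ${\bf t}$. For $\Gamma$, one interval argument replaces Defant's three explicit families of integers, and the underlying divisibility property is proved without induction or cases. The upper bounds for $\gamma$ follow Defant's idea in a shorter form. We indicate other borrowed ideas where they occur, but no result from the literature is assumed.

\section{The Thue-Morse Word: Blocks and Cells}
Throughout, $q$ denotes a power of $2$, and letters are added modulo $2$. Concatenating binary expansions gives
\begin{equation}\label{EqDigits}
t_{qx+j}=t_x+t_j\qquad(x\geq 0,\ 0\leq j<q).
\end{equation}
The cases $q=2$ and $q=4$ show that
\begin{equation}\label{EqSteps}
t_{x-1}\neq t_x\ \text{ if $x$ is odd},\qquad t_{x-1}=t_x\ \text{ if }x\equiv 2\pmod 4.
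\end{equation}
Call a word \emph{alternating} if adjacent letters always differ. By \eqref{EqSteps}, no three consecutive letters of ${\bf t}$ are equal, and no five consecutive letters alternate.

Part (i) of the next lemma is essentially an observation from \cite[Section 2]{Narayanan}, and part (ii) is well known.

\begin{lemma}\label{LemOdd}
Let $c$ be an odd integer.
\begin{enumerate}[(i)]
\item If $i\in\{1,5\}$ and $i+c\geq 0$, then $t_x+t_{x+c}$ takes both values $0$ and $1$ as $x$ runs over $\{i,i+1\}$.
\item A word that occurs in ${\bf t}$ at two positions differing by $c$ is alternating and has length at most $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{EqSteps}, $t_i=t_{i+1}$ and $t_{i+c}\neq t_{i+1+c}$. This proves (i).

In (ii), each letter after the first stands at an odd position in one of the two occurrences, so it differs from its predecessor. Hence the word is alternating, and in neither occurrence does such a letter stand at a position congruent to $2$ modulo $4$. If the length were at least $4$, the second, third, and fourth letters would therefore stand at positions $3,0,1$ modulo $4$ in both occurrences. This is impossible because $c$ is odd.
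\end{proof}

Given $m$ and $q$, we partition the nonnegative integers in two ways. \emph{Block} $r$ is the interval $[rm,(r+1)m)$, and \emph{cell} $x$ (of size $q$) is the interval $[xq,(x+1)q)$. Let $W_r=t_{rm}\cdots t_{(r+1)m-1}$ be the word on block $r$. We call $x$ a \emph{match} if $t_x=t_{x+m}$. For $c=1$, the following criterion appears in \cite[Section 2]{Narayanan}.

\begin{lemma}\label{LemCells}
Let $c$ be a positive integer. Then $W_r=W_{r+cq}$ if and only if $t_x=t_{x+cm}$ for every cell $x$ that meets block $r$. In particular, if every cell that meets block $r$ is a match, then $\mathfrak K(m)\leq q+r+1$.
\end{lemma}
\begin{proof}
Write a position in block $r$ as $qx+j$ with $0\leq j<q$. The corresponding position in block $r+cq$ is $q(x+cm)+j$. By \eqref{EqDigits}, the letters in these positions are $t_x+t_j$ and $t_{x+cm}+t_j$.
\end{proof}

\section{Asymptotics for $\Gamma(k)$}
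We begin with a form of Defant's divisibility property \cite[Proposition 6]{Defant}, which supplies the upper bounds for $\Gamma$.

\begin{proposition}\label{PropDivide}
Let $m>3q/2$ be odd. If $W_r=W_s$ with $r<s$, then $q$ divides $s-r$. In particular, $m\in\mathcal F(q)$.
\end{proposition}
\begin{proof}
Write $s-r=cq'$ with $c$ odd and $q'$ a power of $2$, and let $x,\ldots,x'$ be the cells of size $q'$ that meet block $r$. By Lemma \ref{LemCells}, the word $t_x\cdots t_{x'}$ recurs at the odd distance $cm$. By Lemma \ref{LemOdd}(ii), there are at most three such cells. Hence $3q'\geq m>3q/2$, so $q$ divides $q'$.
\end{proof}

For the lower bounds we need a block that almost fills three matching cells. As in \cite{Defant}, the matches come from the complementary words $t_2t_3t_4=101$ and $t_3t_4t_5=010$. We fix the block number first and then let $m$ vary.

\begin{lemma}\label{LemLong}
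Let $r\equiv 1\pmod 8$ be a positive integer. If $q\geq 24r(r+1)$, then \[\Gamma(q+r+1)\geq\left(3-\frac1r\right)q.\]
\end{lemma}
\begin{proof}
Put $x=3r-1$, and write $x=8y+2$. Block $r$ is contained in the union of the cells $x,x+1,x+2$ whenever
\[3q-\frac qr\leq m\leq 3q-\frac q{r+1}.\]
This interval has length at least $24$, so it contains $m=8a+1$ for three consecutive integers $a$. No three consecutive letters of ${\bf t}$ are equal, so one of these choices satisfies $t_{y+a}\neq t_y$. For this $m$ and for $i=0,1,2$, equation \eqref{EqDigits} gives
\[t_{x+i+m}=t_{y+a}+t_{3+i}=t_y+t_{2+i}=t_{x+i}.\]
Thus $\mathfrak K(m)\leq q+r+1$ by Lemma \ref{LemCells}.
\end{proof}

We will pass from powers of $2$ to arbitrary $k$ in the same way for $\Gamma$ and for $\gamma$.

\begin{fact}\label{FactMonotone}
Let $f$ be positive and nondecreasing. Suppose that, as $q\to\infty$ through the powers of $2$, there are integers $k_q=(1+o(1))q$ with $f(k_q)\geq(\lambda-o(1))q$. Then
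\[\limsup_{k\to\infty}\frac{f(k)}k\geq\lambda\qquad\text{and}\qquad\liminf_{k\to\infty}\frac{f(k)}k\geq\frac\lambda2.\]
\end{fact}
\begin{proof}
For the first bound, take $k=k_q$. For the second, note that $f(k)/k\geq f(k_q)/k_{2q}$ when $k_q\leq k<k_{2q}$.
\end{proof}

\begin{theorem}\label{ThmGamma}
The ratio $\Gamma(k)/k$ has lower limit $3/2$ and upper limit $3$.
\end{theorem}
\begin{proof}
Given $k\geq 3$, choose $q$ with $q/2<k\leq q$. Proposition \ref{PropDivide} gives $\Gamma(k)\leq 3q/2$. This is always less than $3k$, and it equals $3k/2$ when $k=q$. Hence the upper limit is at most $3$ and the lower limit is at most $3/2$.

For each fixed $r\equiv 1\pmod 8$, Lemma \ref{LemLong} allows us to apply Fact \ref{FactMonotone} with $k_q=q+r+1$ and $\lambda=3-1/r$. Letting $r\to\infty$ gives the reverse inequalities.
\end{proof}

\section{Asymptotics for $\gamma(k)$}
The lower bounds for $\gamma$ come from an upper bound for $\mathfrak K(m)$. As in \cite{Defant,Narayanan}, we distinguish whether or not $m$ is close to a multiple of a large power of $2$. If it is not, we find two consecutive matches near the start of ${\bf t}$, much as those papers do. If it is, we find a block lying inside a single cell, so that one match suffices. Narayanan also positions a block by solving a congruence, but he uses cells of half the size and needs three consecutive matches.

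\begin{proposition}\label{PropRepeat}
If $m$ is an odd positive integer and $m<q-3$, then $\mathfrak K(m)\leq q+80\sqrt q$.
\end{proposition}
\begin{proof}
Since $\mathfrak K(1)=\mathfrak K(3)=3$, we may assume $m\geq 5$. We may also assume that $q$ is the least power of $2$ exceeding $m+3$, so that $q\leq 2m+6<4m$. By rounding $m$ to the nearest multiple of $8$, write
\[m=Nh+d,\]
where $d\in\{\pm1,\pm3\}$, $N\geq 8$ is a power of $2$, and $h$ is odd and positive. By Lemma \ref{LemCells}, it is enough to find a block $r$ that meets only matches and satisfies $r+1\leq 80\sqrt q$.

\smallskip
\noindent{\bf Case 1:} $N<8\sqrt q$. By Lemma \ref{LemOdd}(i), there is $p\in\{1,2\}$ with $t_p+t_{p+h}=t_4+t_{4+d}$. Then $x=Np+4$ is a match, because
\[t_{x+m}=t_{p+h}+t_{4+d}=t_p+t_4=t_x.\]
We have $t_{x-1}\neq t_x$ because $t_3\neq t_4$, and $t_{x+m-1}\neq t_{x+m}$ because $x+m$ is odd. So $x-1$ is a match as well. Let $r$ be the block containing the position $xq$. Since $m<q$, it meets no cells other than $x-1$ and $x$. Moreover, $r\leq xq/m<4x\leq 10N$, so $r+1\leq 10N<80\sqrt q$.

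\smallskip
\noindent{\bf Case 2:} $N\geq 8\sqrt q$. Since $Nh\leq m+3<q$, the number $n=q/N$ is an integer greater than $h$. Also $n\leq N/64$, so
\begin{equation}\label{EqRoom}
q-m=N(n-h)-d\geq N-3\geq 48n.
\end{equation}
Put $\varepsilon=0$ if $d>0$ and $\varepsilon=1$ if $d<0$. For $1\leq j\leq 16$, consider
\[r=jn-\varepsilon\qquad\text{and}\qquad x=jh-\varepsilon.\]
Since $nm=hq+nd$, we have $rm-xq=jnd+\varepsilon(q-m)$. This number lies in $[0,q-m]$, because $|jnd|\leq 48n\leq q-m$ by \eqref{EqRoom}. Thus block $r$ lies inside cell $x$, and $r+1\leq 16n+1\leq 2\sqrt q+1$.

It remains to choose $j$ so that $x$ is a match. By Lemma \ref{LemOdd}(i), there is $i\in\{5,6\}$ with $t_i+t_{i+d}=t_h$. As $h$ is odd, we can choose $j$ so that $x=16y+i$ for some $y\geq 0$. We have $0\leq i+d<16$ and $0\leq x+d<16n+3<N$, so \eqref{EqDigits} gives
\[t_{x+m}=t_h+t_{x+d}=t_h+t_y+t_{i+d}=t_y+t_i=t_x.\qedhere\]
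\end{proof}

\begin{theorem}\label{ThmLower}
The ratio $\gamma(k)/k$ has lower limit at least $1/2$ and upper limit at least $1$.
\end{theorem}
\begin{proof}
Put $k_q=\lceil q+80\sqrt q\,\rceil$. Proposition \ref{PropRepeat} gives $\gamma(k_q)\geq q-3$. Now apply Fact \ref{FactMonotone} with $\lambda=1$.
\end{proof}

For the upper bounds we use the two block lengths found by Defant \cite[Lemma 19]{Defant}.

\begin{lemma}\label{LemAnti}
Let $q\geq 4$.
\begin{enumerate}[(i)]
\item If $k\leq 5q/3-1$, then $m=3q/2+1$ belongs to $\mathcal F(k)$.
\item If $k\leq 2q-3$, then $m=2q+3$ belongs to $\mathcal F(k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $W_r=W_s$ with $r<s<k$. In both parts $k<2q$, so Proposition \ref{PropDivide} forces $s=r+q$. Hence $r\leq k-q-1<q$, and by Lemma \ref{LemCells} every cell that meets block $r$ is a match. The first of these cells is $x=\lfloor rm/q\rfloor$.

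(i) Here $x<3r/2+1\leq q-2$, and both $x$ and $x+1$ are matches because $m>q$. Since $t_3t_4=t_0t_1$, equation \eqref{EqDigits} with $q/2$ in place of $q$ gives $t_{3q/2+y}=t_y$ for $0\leq y<q$. Therefore
\[t_x=t_{x+m}=t_{x+1}=t_{x+1+m}=t_{x+2},\]
whereas no three consecutive letters of ${\bf t}$ are equal.

(ii) Here $x<2r+3\leq 2q-5$, and $x,x+1,x+2$ are matches because $m>2q$. By Lemma \ref{LemOdd}(ii), $t_xt_{x+1}t_{x+2}$ is $010$ or $101$. Since $t_{2q+y}=1+t_y$ for $0\leq y<2q$, we also have
\[t_{x+i}=t_{x+i+m}=1+t_{x+i+3}\qquad(i=0,1,2).\]
Thus $t_x\cdots t_{x+5}$ is $010101$ or $101010$, whereas no five consecutive letters of ${\bf t}$ alternate.
\end{proof}

\begin{theorem}\label{ThmUpper}
The ratio $\gamma(k)/k$ has lower limit at most $9/10$ and upper limit at most $3/2$.
\end{theorem}
\begin{proof}
For $k=\lfloor 5q/3\rfloor-1$, Lemma \ref{LemAnti}(i) gives $\gamma(k)/k\leq(3q/2+1)/k$, which tends to $9/10$ as $q\to\infty$.

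For an arbitrary $k\geq 2$, choose $q\geq 4$ with $q-3<k\leq 2q-3$. If $k\leq 5q/3-1$, then Lemma \ref{LemAnti}(i) gives $\gamma(k)\leq 3q/2+1<\frac32(k+3)+1$. Otherwise, Lemma \ref{LemAnti}(ii) gives $\gamma(k)\leq 2q+3<\frac65(k+1)+3$. In both cases $\gamma(k)\leq 3k/2+O(1)$.
\end{proof}

\section{Concluding Remarks}
Theorems \ref{ThmGamma}, \ref{ThmLower}, and \ref{ThmUpper} together give the four statements listed in the introduction.

The hypothesis $m<q-3$ in Proposition \ref{PropRepeat} is what leaves enough room in \eqref{EqRoom} to fit a block inside one cell. It costs nothing asymptotically, because the omitted values $q-3$ and $q-1$ are covered at the next power of $2$. Narayanan's sharper lower bounds come from proving $\mathfrak K(m)\leq(1+o(1))q$ in the larger range $m<3q/2-13$. A block no longer fits inside one cell when $m>q$, so Case 2 does not extend to that range as it stands.

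Defant conjectured that both bounds in Theorem \ref{ThmUpper} are equalities. Narayanan proved this for the upper limit. As far as we know, it remains open whether $\liminf_{k\to\infty}\gamma(k)/k=9/10$.

\end{document}
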